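\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\bP}{\bar\Phi}
\newcommand{\bs}{\bar\sigma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Exact constants in the minimax rates of sparse signal detection with heterogeneous variances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We test whether the mean of $n$ independent Gaussian variables with known variances $\sigma_j^2$ is zero, against $k$-sparse alternatives separated from zero in $l_q$ norm. For fixed error probabilities, the minimax separation rate is known up to a multiplicative constant. We determine this constant, for every $q\in]0,\infty]$, every sparsity and every sequence of variances, under the sole condition that the rate is large compared with $\max_j\sigma_j$. The bounds are non-asymptotic and allow the error probabilities to tend to zero. For the $l_2$ and $l_\infty$ norms, we obtain an exact equivalent of the rate however fast these probabilities decrease.
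\end{abstract}

\section{Introduction}

Suppose that one observes
\begin{equation}\label{model}
Y_j=\theta_j+\sigma_j\epsilon_j,\qquad 1\le j\le n,
\end{equation}
with independent standard Gaussian errors $\epsilon_j$ and known noise levels $\sigma_j>0$. A linear inverse problem takes this form in its singular basis, $\sigma_j$ being inversely proportional to the $j$th singular value.

Let $\cS_{k,n}$ be the set of vectors of $\RR^n$ with at most $k$ non-zero coordinates. The minimax rate of testing $\rho_q=\rho_q(\cS_{k,n},\alpha,\beta)$ is the infimum of the $t>0$ for which some level-$\alpha$ test of ``$\theta=0$'' has power at least $1-\beta$ at every $\theta\in\cS_{k,n}$ with $\|\theta\|_q\ge t$. Our goal is to compute $\rho_q$ up to a factor $1+o(1)$, with no assumption on the $\sigma_j$.

\medskip
For equal variances, the order of $\rho_2$ is due to Baraud \cite{Bar} and to Collier, Comminges and Tsybakov \cite{CCT}. Laurent, Loubes and Marteau \cite[Theorems 1 and 2]{LLM} gave lower and upper bounds for arbitrary variances, which do not always have the same order. Chhor, Mukherjee and Sen \cite{CMS} closed this gap. Their work is the closest to ours: for all $q\in[1,\infty]$, it determines $\rho_q$ up to constants depending on $q$ and on the error probabilities. Kim \cite{Kim} gives the order of the dependence on $(\alpha,\beta)$ for $q=2$, $k=n$ and equal variances.

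Exact constants are known in more regular settings. Ingster \cite{Ing} found the detection boundary for sparse signals with a common amplitude and equal variances; see also Donoho and Jin \cite{DJ}. Ingster and Suslina \cite{IS} developed a sharp asymptotic theory for ellipsoids and Besov bodies, which is applied to inverse problems in \cite{ISS}. We borrow from this theory the three-point priors, the associated extremal problem and test statistics, and the truncation of the likelihood ratio. In Model (\ref{model}), dense, moderately sparse and very sparse components can all be present in one least favourable signal, at arbitrarily many noise levels. We show that a single extremal problem accounts for all of them.

\medskip
Section 2 introduces this problem and states the lower bound. Section 3 gives the matching upper bound and explicit forms of the rate. Section 4 treats very small error probabilities. Section 5 contains the proofs, apart from three general lemmas which are proved in the Appendix.

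\medskip
We use the following notation. $\Phi$ is the standard Gaussian distribution function, $\bP=1-\Phi$, and
$$\bs=\max_j\sigma_j,\qquad \bP(a)=\alpha,\qquad \bP(b)=\beta,\qquad u=a+b .$$
We fix $\eta<1$ and assume throughout that $\alpha+\beta\le\eta$. The positive constants $c,C,\omega_0$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $\eta$ and $q$. Tests may be randomized; by Lemma \ref{lfp}, this does not change $\rho_q$.

\section{Lower bounds}

Let $0<q<\infty$. We set
\begin{equation}\label{defW}
s=\sqrt{2\ln(1\vee k/u^2)},\qquad W(z)=\big(\cosh(z^2)-1\big)\,e^{-(z-s)_+^2/2},
\end{equation}
and define $r_q$ by
\begin{equation}\label{extremal}
r_q^q=\sup\Big\{\sum_{j=1}^n h_j\sigma_j^qz_j^q\ :\ h_j\in[0,1],\ z_j\ge0,\ \sum_{j=1}^n h_j\le k,\ \sum_{j=1}^n h_j^2W(z_j)\le u^2\Big\}.
\end{equation}
The precision of our bounds is governed by
$$\omega=\Big(\frac{r_q^q}{\bs^q\,u^{q\vee2}}\Big)^{1/2}.$$
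For the Euclidean norm, $\omega=r_2/(u\bs)$.

\begin{theo}\label{low}
Let $0<q<\infty$, $1\le k\le n$ and $\sigma_1,\dots,\sigma_n>0$. If $\omega\ge\omega_0$, then
$$\rho_q(\cS_{k,n},\alpha,\beta)\ \ge\ \Big(1-C\,\frac{\ln\ln\omega}{\ln\omega}\Big)\,r_q .$$
\end{theo}

\noindent{\bf Comments:}
\begin{enumerate}
\item The pair $(h_j,z_j)$ describes a prior under which $\theta_j=\pm\sigma_jz_j$ with probability $h_j$, and $\theta_j=0$ otherwise. The resulting law of $Y_j$ has chi-square divergence $h_j^2(\cosh(z_j^2)-1)$ from the null. With this divergence in place of $h_j^2W(z_j)$, a small constant in place of $u^2$, and $k/2$ in place of $k$, (\ref{extremal}) is essentially the problem used in \cite{CMS}.
\item The exponential factor in $W$ removes the part of the divergence created by noise values larger than $s$, which are too rare to matter among $k$ coordinates. Without it the constant is wrong for very sparse signals; see the first comment of Section 3.
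\end{enumerate}

\section{Upper bounds}

As in \cite{LLM}, we combine two tests. Both are tuned by Lagrange multipliers for (\ref{extremal}) and are defined in Section \ref{s:up}. One sums thresholded observations, in the spirit of \cite{CCT,CMS}, and uses a negligible part of the level. The other sums truncated hyperbolic cosines and is calibrated by a Gaussian quantile.

\begin{theo}\label{up}
Under the assumptions of Theorem \ref{low},
$$\rho_q(\cS_{k,n},\alpha,\beta)\ \le\ \Big(1+C\,\frac{\ln\ln\omega}{\ln\omega}\Big)\,r_q .$$
\end{theo}

\begin{cor}\label{order}
\begin{itemize}
\item[(i)] Fix $\alpha$, $\beta$ and $0<q<\infty$. Along any sequence of problems such that $\rho_q/\bs\to\infty$, we have $\rho_q/r_q\to1$.
\item[(ii)] If $2\le q<\infty$, then $\rho_q\asymp r_q+u\bs$ for all $n,k,\sigma,\alpha,\beta$, with no condition on $\omega$.
\end{itemize}
\end{cor}

For $q\ge2$, and for every $q$ in the sparse regime, (\ref{extremal}) reduces to a problem in one real variable. Let
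$$\Psi(z)=z^2-\tfrac12(z-s)_+^2,\qquad G(x)=\sup_{z>0}\frac{(z^q-x)_+^2}{W(z)} .$$

\begin{prop}\label{explicit}
\begin{itemize}
\item[(i)] If $2\le q<\infty$ and $\omega\ge\omega_0$, then
\begin{equation}\label{onedim}
\rho_q^q=\Big(1+O\Big(\frac{\ln\ln\omega}{\ln\omega}\Big)\Big)\ \inf_{\mu\ge0}\Big\{k\mu+u\Big(\sum_{j=1}^n\sigma_j^{2q}\,G(\mu/\sigma_j^q)\Big)^{1/2}\Big\}.
\end{equation}
\item[(ii)] Let $0<q<\infty$, and suppose that $\lambda>0$ solves
\begin{equation}\label{boundary}
\sum_{j=1}^n e^{-\Psi(\lambda/\sigma_j)}=k^2/u^2 .
\end{equation}
If $\lambda/\bs\to\infty$ and $k(\lambda/\bs)^q/u^{q\vee2}\to\infty$, then $\rho_q^q\sim k\lambda^q$.
\end{itemize}
\end{prop}

\noindent{\bf Comments:} In the first three comments, $\alpha$ and $\beta$ are fixed.
\begin{enumerate}
\item Equation (\ref{boundary}) extends the boundary of \cite{Ing,DJ} to arbitrary variances. For $\sigma_j=j^\gamma$, $\gamma\ge0$, and $k\sim n^{1-\vartheta}$, it gives
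$$\frac{\rho_2^2}{k\,n^{2\gamma}\ln n}\longrightarrow
\begin{cases}2\vartheta-1,&1/2<\vartheta\le3/4,\\ 2(1-\sqrt{1-\vartheta})^2,&3/4\le\vartheta\le1.\end{cases}$$
\item For the same variances and $k\sim t\sqrt n$, formula (\ref{onedim}) gives
$$\frac{\rho_2^2}{n^{2\gamma+1/2}}\longrightarrow\inf_{x\ge0}\Big\{tx+u\Big(\int_0^1w^{4\gamma}G_\infty(xw^{-2\gamma})\,dw\Big)^{1/2}\Big\},\qquad G_\infty(x)=\sup_{y>x}\frac{(y-x)^2}{\cosh y-1}.$$
If $k/\sqrt n\to\infty$, the limit is $u\sqrt{2/(4\gamma+1)}$.
\item The condition $\rho_q/\bs\to\infty$ cannot be dropped. For $n=1$, the ratio $r_q/\bs$ depends on $(\alpha,\beta)$ only through $u$, which is not true of the rate of the two-sided Gaussian test. The condition excludes problems of fixed dimension, and also $\sigma_j=e^{\gamma j}$ with fixed $\gamma>0$. There we obtain only the order of the rate.
\item Lemma \ref{lfp} shows that $\rho_\infty(\cS_{k,n},\alpha,\beta)=\rho_2(\cS_{1,n},\alpha,\beta)$ for every $k$. Hence the $l_\infty$ norm is covered by taking $q=2$ and $k=1$, here and in the next section.
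\end{enumerate}

\section{Minimax rates for very small error probabilities}

Let $q=2$. Theorems \ref{low} and \ref{up} leave open the large deviation regime, where $u\to\infty$ and $\rho_2\asymp u\bs$. We treat it with two formulas, one for large $k$ and one for bounded $k$.

\subsection{Large sparsity index}

Call a family of pairs of real random variables $(v_j,X_j)_{1\le j\le n}$ admissible if $\sum_j\PP(v_j\neq0)\le k$ and
$$\sum_j\KL\big(\mathcal L(X_j),\cN(0,1)\big)\le\ln\frac1\alpha,\qquad
\sum_j\EE\,\KL\big(\mathcal L(X_j|v_j),\cN(v_j,1)\big)\le\ln\frac1\beta,$$
where $\KL$ is the Kullback--Leibler divergence. Let $r_{\rm ent}^2$ be the supremum of $\sum_j\sigma_j^2\,\EE v_j^2$ over admissible families. This is a convex program in the laws of the pairs. Its entropy constraints are modelled on the trade-off between error exponents of Hoeffding \cite{Hoe} and Blahut \cite{Bla}.

\begin{theo}\label{ent}
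We always have $\rho_2\le r_{\rm ent}$. Moreover, $\rho_2/r_{\rm ent}\to1$ as $k\wedge u\to\infty$, uniformly in $n$ and $\sigma$.
\end{theo}

\subsection{Bounded sparsity index}

For $x,y\ge0$, let $\Lambda(x,y)$ be the largest solution $\lambda\ge0$ of
$$\sum_{j=1}^n\exp\Big(-\frac12\Big(\frac{\lambda}{\sigma_j}-y\Big)_+^2\Big)=e^{-x^2/2},$$
and let
$$\Gamma(x,y)^2=\max\Big\{\sum_{i=1}^k\Lambda(a_i,b_i)^2\ :\ a_i,b_i\ge0,\ \sum_ia_i^2\le x^2,\ \sum_ib_i^2\le y^2\Big\}.$$

\begin{theo}\label{fixedk}
There is a constant $C_k$, depending only on $k$ and $\eta$, such that for $u\ge C_k$ and all $n$ and $\sigma$,
$$\Big|\frac{\rho_2}{\Gamma(a_+,b_+)}-1\Big|\le C_k\frac{\sqrt{\ln u}}{u}.$$
\end{theo}

\noindent{\bf Comment:} Take any sequence of problems with $\rho_2/\bs\to\infty$. Up to extraction, either $u$ is bounded, or $k\wedge u\to\infty$, or $k$ is constant and $u\to\infty$. In the first case $\omega\to\infty$ by Corollary \ref{order}(ii). Thus Theorems \ref{low}--\ref{fixedk} give an exact equivalent of $\rho_2$ in all cases. The same holds for $\rho_\infty$. For other values of $q$, we do not treat the large deviation regime.

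\section{Proofs}

By homogeneity we take $\bs=1$. We write $X_j=Y_j/\sigma_j$ and $v_j=\theta_j/\sigma_j$, and we denote the rate by $\rho_q(a,b)$ when the quantiles vary. Let $\|\theta\|_{q,k}$ be the $l_q$ norm of the $k$ largest values $|\theta_j|$.

Since $\alpha+\beta\le\eta$, we have $u\ge c$, $-C\le a,b\le Cu$ and $\ln(1/(\alpha\beta))\asymp u^2$. The usual bounds on the Gaussian hazard rate give
\begin{equation}\label{hazard}
\ln\frac{\bP(t)}{\bP(t+d)}\asymp d\,(1+|t|+d),\qquad t\ge-C,\quad d\ge0 .
\end{equation}
By monotonicity we mean the fact that $|X_j|$ is stochastically increasing in $|\theta_j|$. The next three lemmas are proved in the Appendix.

\begin{lemma}\label{lfp}
Let $t>0$. There are a prior $\pi$ on $\{\theta\in\cS_{k,n}:\|\theta\|_q=t\}$ and a number $l>0$ such that $L=d\PP_\pi/d\PP_0$ satisfies $\PP_0(L>l)=\alpha$, and:
\begin{itemize}
\item[(i)] if $t>\rho_q$, then $\PP_\theta(L\le l)\le\beta$ for every $\theta\in\RR^n$ with $\|\theta\|_{q,k}\ge t$;
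\item[(ii)] if $t<\rho_q$, then $\PP_\pi(L\le l)>\beta$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{ampl}
If $1\le d\le cu$, then $\rho_q(a+d,b+d)\le(1+Cd/u)\,\rho_q(a,b)$.
\end{lemma}

\begin{lemma}\label{quant}
Let $S$ be a sum of independent centered variables bounded in absolute value by $\Delta>0$, and let $V^2=\Var S$. For all $t\in\RR$,
$$\PP\big(S>tV+C\Delta(1+t^2)\big)\le\bP(t)\le\PP\big(S>tV-C\Delta(1+t^2)\big).$$
\end{lemma}

We shall use the following elementary bounds, valid for all $s,z\ge0$:
\begin{equation}\label{PsiW}
z\le\Psi'(z)\le2z,\qquad c\,e^{\Psi(z)}\un_{z\ge1}\le W(z)\le e^{\Psi(z)},\qquad z^q\le1+C\sqrt{W(z)} .
\end{equation}
Let $\ell_z(x)=e^{-z^2/2}\cosh(zx)-1$. Norms of functions are taken under $\cN(0,1)$. We have
$$\ell_z\ge-z^2/2,\qquad \EE\,\ell_z(v+\epsilon_1)=\cosh(zv)-1,\qquad\|\ell_z\|_2^2=\cosh(z^2)-1\ge z^4/2 .$$

In the proofs of Theorems \ref{low} and \ref{up}, all inequalities are meant for $\omega\ge\omega_0$, with $\omega_0$ large enough. We set
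$$R=r_q^q\ge c\,\omega^2u^2,\qquad H=\omega^{1/100},\qquad M=\sqrt{c_0\ln\omega},\qquad \delta=K\frac{\ln\ln\omega}{\ln\omega}.$$
Since $|\ell_z(x)|\le z^2(1+x^2)e^{z|x|}$, we can fix $c_0\le1$ so small that
\begin{equation}\label{L4}
\|\ell_z\|_4\le Hz^2\quad\text{for }0\le z\le3M .
\end{equation}
We then fix $K$ so large that
\begin{equation}\label{delta}
z^{2q+4}e^{-\delta z^2/4}\le\delta^{20}\quad\text{for }z\ge M .
\end{equation}
Any negative power of $\omega$ is negligible compared with any power of $\delta$.

\subsection{Proof of the lower bound (Theorem \ref{low})}

\step{Step 1: the prior.}
Take a feasible point of (\ref{extremal}) with value at least $(1-\delta)R$. Put $p_j=h_j^2W(z_j)$ and $t_j=\sigma_j^qz_j^q$. If $p_j>1/\omega$, then $h_jt_j\le1+C\sqrt{p_j}\le C\omega p_j$. Such indices contribute at most $C\omega u^2\le\delta R$ to the value, and we discard them. Let $\mu=\omega\vee\big((1-3\delta)R/k\big)$. We distinguish two cases for the remaining indices.

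\emph{Case A: $\sum_{t_j\ge\mu}h_jt_j\ge\delta R$.} Let $J_0=\emptyset$, $J_1=\{j:t_j\ge\mu\}$ and $h_j'=h_jt_j$. On $J_1$ we have $z_j\ge\omega^{1/q}>M$.

\emph{Case B: otherwise.} The indices with $t_j<\mu$ contribute more than $(1-3\delta)R$ and at most $k\mu$. Hence $\mu=\omega$ and $k\ge R/(2\omega)\ge c\,\omega u^2$, so that $s\ge M$. Split these indices into $J_0=\{z_j\le M\}$ and $J_1=\{z_j>M\}$. Let $h_j'=(1-5\delta)h_j$ on $J_0$ and $h_j'=h_j$ on $J_1$.

In both cases, $h_j'\le h_jz_j^q\le C\sqrt{p_j}\le1/2$ on $J_1$. The prior $\pi$ has independent coordinates. For $j\in J_1$, $v_j$ equals $\zeta_j=\sqrt{1-\delta}\,z_j$ with probability $h_j'$. For $j\in J_0$, it takes each of the values $\pm z_j$ with probability $h_j'/2$. In all other cases $v_j=0$. We claim that, for some constant $C_1$,
\begin{equation}\label{support}
\pi\big(\|\theta\|_{q,k}^q<(1-C_1\delta)R\big)\le e^{-u^2/\delta}.
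\end{equation}

In Case A, Chernoff's bound gives at least $\delta R/2$ non-zero coordinates, except with probability $e^{-\delta R/8}$. On that event,
$$\|\theta\|_{q,k}^q\ge(1-\delta)^{q/2}\mu\,\big(k\wedge(\delta R/2)\big)\ge(1-C\delta)R .$$
In Case B, all the $|\theta_j|^q$ are at most $\omega$. By Chernoff's bounds, except with probability $2e^{-c\delta^2\omega u^2}$, we have $\|\theta\|_q^q\ge(1-C\delta)R$ and there are at most $(1+\delta)k$ non-zero coordinates. On that event $\|\theta\|_{q,k}^q\ge\|\theta\|_q^q/(1+\delta)$. This proves (\ref{support}).

\step{Step 2: the coordinates in $J_1$.}
Fix $j\in J_1$. Let $L_j=e^{\zeta_jX_j-\zeta_j^2/2}$ and $\tau_j=\zeta_j+s+\delta z_j/4$. By (\ref{PsiW}), $\Psi(\zeta_j)\le\Psi(z_j)-\delta z_j^2/2$. Therefore
$$\EE_0[L_j^2\un_{X_j\le\tau_j}]=e^{\zeta_j^2}\Phi(\tau_j-2\zeta_j)\le e^{\zeta_j^2-(\zeta_j-s-\delta z_j/4)_+^2/2}\le e^{\Psi(\zeta_j)+\delta z_j^2/4}\le e^{\Psi(z_j)-\delta z_j^2/4}.$$
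Since $(\sqrt{1+x}-1)^2\le x^2\wedge|x|$ for $x\ge-1$, and $L_j\ge1$ on $\{X_j>\tau_j\}$,
$$d_j:=\EE_0\Big(\sqrt{1+h_j'(L_j-1)}-1\Big)^2\le2(h_j')^2e^{\Psi(z_j)-\delta z_j^2/4}+h_j'\,\bP(s+\delta z_j/4).$$
The first term is at most $C\delta^{20}p_j$ by (\ref{delta}). The second is at most
$$h_j'\,e^{-s^2/2}\,e^{-s\delta z_j/4-\delta^2z_j^2/32}\le\delta^{20}h_je^{-s^2/2}.$$
Here we used $z_j\ge\omega^{1/q}$ in Case A, and $sz_j\ge M^2$ in Case B. As $ke^{-s^2/2}\le u^2$, we get $D:=\sum_{J_1}d_j\le C\delta^{20}u^2$.

Moreover $d_j\le2h_j'\le1$. So the laws of $(X_j)_{j\in J_1}$ under $\PP_0$ and $\PP_\pi$ have Hellinger affinity $\prod(1-d_j/2)\ge e^{-D}$. By Le Cam's inequality, the minimum of these two measures has mass at least
\begin{equation}\label{overlap}
1-\sqrt{1-e^{-2D}}\ge e^{-2D-\sqrt{2D}}\ge e^{-C\delta^{10}u^2}.
\end{equation}

\step{Step 3: the coordinates in $J_0$.}
For $j\in J_0$, the likelihood ratio of $X_j$ is $1+\xi_j$, with $\xi_j=h_j'\ell_{z_j}(X_j)$. Since $z_j\le s$, we have $\EE_0\xi_j^2=(1-5\delta)^2p_j$ and $h_jz_j^2\le\sqrt{2p_j}$. Let $\Delta=\omega^{-1/10}$. Then $\xi_j\ge-\Delta$ and, by (\ref{L4}),
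$$e_j:=\EE_0(\xi_j-\Delta)_+\le4H^4p_j^2/\Delta^3\le\Delta p_j .$$
Define probability densities by $1+\tilde\xi_j=(1+\xi_j\wedge\Delta)/(1-e_j)$, and let $\tilde\PP$ be the corresponding product law. We have $|\tilde\xi_j|\le3\Delta$ and $V^2:=\sum\EE_0\tilde\xi_j^2\le(1-4\delta)^2u^2$. On the coordinates in $J_0$,
\begin{equation}\label{domin}
\PP_\pi\ge e^{-2\Delta u^2}\,\tilde\PP .
\end{equation}

Put $d=\delta u$. We claim that no test of $\PP_0$ against $\tilde\PP$ has errors bounded by $\bP(a-d)$ and $\bP(b-d)$ respectively. Extra observations can only help. We may therefore append independent signs, symmetric under $\PP_0$ and with bias at most $\Delta$ under $\tilde\PP$, so as to have exactly $V=u-4d$.

By Taylor's formula, $S=\sum\ln(1+\tilde\xi_j)$ has mean $-V^2/2+O(\Delta u^2)$ under $\PP_0$ and $V^2/2+O(\Delta u^2)$ under $\tilde\PP$. Its variance is $V^2(1+O(\Delta))$ under both laws. Let
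$$t^*=-V^2/2+(a-2d)V=V^2/2-(b-2d)V .$$
Since $\Delta u^2$ is negligible compared with $dV$, Lemma \ref{quant} gives
$$\PP_0(S>t^*)\ge\bP(a-3d/2),\qquad\tilde\PP(S\le t^*)\ge\bP(b-3d/2).$$
The claim follows from the Neyman--Pearson lemma.

\step{Step 4: conclusion.}
Let $(a',b')=(a+d,b+d)$ if $d\ge1$, and $(a',b')=(a,b)$ otherwise. Suppose that $\rho_q(a',b')^q<(1-C_1\delta)R$. By Lemma \ref{lfp}(i) and (\ref{support}), some test of level $\bP(a')$ has second kind error under $\PP_\pi$ at most
$$\bP(b')+e^{-u^2/\delta}\le e^{\delta^{10}u^2}\bP(b').$$
In this test, replace $(X_j)_{j\in J_1}$ by an independent draw from the normalized minimum of Step 2. By (\ref{overlap}) and (\ref{domin}), we obtain a test of $\PP_0$ against $\tilde\PP$ with errors at most $e^{C\delta^{10}u^2}\bP(a')$ and $e^{C\delta^{10}u^2}\bP(b')$. By (\ref{hazard}), these are at most $\bP(a'-d)$ and $\bP(b'-d)$, which contradicts Step 3.

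Hence $\rho_q(a',b')^q\ge(1-C_1\delta)R$. This is the result if $d<1$. If $d\ge1$, we conclude by Lemma \ref{ampl}. \hfill$\square$

\subsection{Proof of the upper bound (Theorem \ref{up})}\label{s:up}

\step{Step 1: multipliers.}
Let $\mathcal A_j=\{(h\sigma_j^qz^q,\,h,\,h^2W(z)):h\in[0,1],\,z\ge0\}\subset\RR^3$. By the Shapley--Folkman lemma \cite{Sta}, each point of $\sum_j{\rm conv}\,\mathcal A_j$ is a sum of points of the sets ${\rm conv}\,\mathcal A_j$, all but three of which lie in $\mathcal A_j$. By (\ref{PsiW}) and Jensen's inequality, $x_1\le1+C\sqrt{x_3}$ on ${\rm conv}\,\mathcal A_j$. Replacing the three exceptional points by $0$ shows that the convexification of (\ref{extremal}) has value at most $R+Cu\le(1+\delta)R$.

The origin is strictly feasible, so the convexified problem has Lagrange multipliers $\mu,\nu/2\ge0$. We increase $\mu$ by $\delta R/k$ and $\nu$ by $\delta R/u^2$. With
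$$D_j=\sup_{h\in[0,1],\,z\ge0}\Big\{h(\sigma_j^qz^q-\mu)-\frac\nu2h^2W(z)\Big\}\ge0,$$
we obtain
\begin{equation}\label{dual}
k\mu+\frac{\nu u^2}2+\sum_jD_j\le(1+3\delta)R,\qquad k\mu\ge\delta R,\qquad \nu\ge\frac{\delta R}{u^2}\ge c\,\delta\omega^2 .
\end{equation}

From now on $z_j=\mu^{1/q}/\sigma_j$, $\bar z_j=z_j\vee M$, $J_0=\{j:z_j\le M\}$ and $J_1=\{j:z_j>M\}$. In the definition of $D_j$, choose $z=\bar z_j+1/\bar z_j$ and $h=(\sigma_j^qz^q-\mu)/(\nu W(z))\le C/\nu$. This gives $\nu D_j\ge c\,\sigma_j^{2q}\bar z_j^{-4}e^{-\Psi(\bar z_j)}$. By (\ref{dual}),
\begin{equation}\label{budget}
\sum_j\sigma_j^{2q}\,\bar z_j^{-4}e^{-\Psi(\bar z_j)}\le CR^2/u^2 .
\end{equation}
Given $\theta$, we call an index $j$ \emph{large} if $j\in J_0$ and $|v_j|\ge3M$, or if $j\in J_1$ and $|v_j|\ge(1+3\delta)z_j$.

\step{Step 2: the thresholding test.}
Let $\kappa=k/u^2$, $\lambda=u^2/(\delta^2R)$ and $\chi_j(x)=(\lambda|\sigma_jx|^q)\wedge(u^2/\delta)$. Then
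\begin{equation}\label{chi}
\frac1{\delta\kappa}\le\lambda\mu\le\frac2{\delta^2\kappa},\qquad e^{-s^2/2}\le1\wedge\delta\lambda\mu,\qquad \chi_j(x)\le\delta^3x^2\ \text{ for }|x|\ge1 .
\end{equation}
The first two bounds follow from (\ref{dual}). For the last one, $\lambda=(\delta\omega)^{-2}$ if $q\le2$. If $q>2$, the inequality $y\wedge y'\le y^{2/q}(y')^{1-2/q}$ gives $\chi_j(x)\le\delta^{-2}\omega^{-4/q}x^2$.

For $j\in J_0$, let $\tau_j=2M$ and $w_j=0$. For $j\in J_1$, let
$$m_j=z_j\wedge s,\qquad\tau_j=(1+\delta)z_j+m_j,\qquad w_j=e^{(m_j^2-s^2)/2}\le1 .$$
We define
$$g_j=\big(w_j+4\chi_j(2X_j)\big)\un_{|X_j|>\tau_j},\qquad T_1=\sum_{j=1}^n(g_j-\EE_0g_j),$$
and the first test rejects when $T_1>u^2/(2\delta)$.

\emph{Behaviour under the null.} By (\ref{chi}),
$$e_j:=\EE_0[g_j^2e^{g_j}]\le C\big(w_j^2+\lambda^2\sigma_j^{2q}\tau_j^{2q}\big)e^{-(1-32\delta^3)\tau_j^2/2}.$$
On $J_1$ we have $\tau_j\le3z_j$, $w_j^2e^{-m_j^2}\le\lambda^2\sigma_j^{2q}z_j^{2q}$ and
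$$(1-32\delta^3)\tau_j^2/2\ge(z_j+m_j)^2/2+\delta z_j^2/2=\Psi(z_j)+m_j^2+\delta z_j^2/2 .$$
On $J_0$ the left-hand side exceeds $\Psi(M)+\delta M^2/2$. In both cases,
$$e_j\le C\lambda^2\sigma_j^{2q}\bar z_j^{2q}e^{-\Psi(\bar z_j)-\delta\bar z_j^2/2}.$$
By (\ref{delta}) and (\ref{budget}), $\sum e_j\le C\delta^{16}u^2\le u^2$. Since $e^{\pm g}\le1\pm g+g^2e^g$ for $g\ge0$, we have
\begin{equation}\label{mgf}
\ln\EE_0e^{g_j-\EE_0g_j}\le e_j,\qquad\ln\EE_\theta e^{-(g_j-\EE_0g_j)}\le e_j\quad\text{for all }\theta .
\end{equation}
The second bound reduces to the case $\theta=0$ by monotonicity.

\emph{Behaviour at a large index.} We show that, if $j$ is large,
\begin{equation}\label{largej}
\ln\EE_\theta e^{-(g_j-\EE_0g_j)}\le-\chi_j(v_j).
\end{equation}
First, $\EE_0g_j\le\chi_j(v_j)$. Indeed, on $J_1$ we have $|\theta_j|^q\ge\mu$, so that $w_j\PP_0(|X_j|>\tau_j)\le e^{-s^2/2}\le\chi_j(v_j)/2$ by (\ref{chi}). The other term of $\EE_0g_j$ is also at most $\chi_j(v_j)/2$, because $\chi_j(2x)\le|2x|^q\chi_j(v_j)$ for $|x|\ge1$, and $\tau_j\ge M$. It remains to prove that $\EE_\theta e^{-g_j}\le e^{-t}$, where $t=2\chi_j(v_j)$.

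Suppose first that $\tau_j\le(1-\delta/4)|v_j|$. Then $g_j\ge2t$ outside an event of probability $p=\bP(\delta|v_j|/4)$. By (\ref{chi}), $p\le e^{-t}/2\le1/(1+e^t)$. Hence $\EE_\theta e^{-g_j}\le p+(1-p)e^{-2t}\le e^{-t}$.

Suppose now that $\tau_j>(1-\delta/4)|v_j|$. Then $j\in J_1$, $|v_j|\le3z_j$ and $s\ge m_j\ge\delta z_j$. If we had $\kappa<\omega$, then $z_j^q\ge\mu\ge c\,\delta\omega$ and $s\le\sqrt{2\ln\omega}$, which is incompatible with $s\ge\delta z_j$. So $\kappa\ge\omega$ and $m_j\ge M$. Since $\tau_j-|v_j|\le(1-2\delta)m_j$,
$$1-\EE_\theta e^{-g_j}\ge\frac{w_j}2\,\bP\big((1-2\delta)m_j\big)\ge\frac{c\,e^{\delta m_j^2}}{\kappa\,m_j}\ge\frac{c}{\delta^{20}\kappa}\ge2\cdot3^q\lambda\mu\ge t .$$
This proves (\ref{largej}).

If $\sum_{j\text{ large}}|\theta_j|^q\ge\delta R$, then $\sum_{j\text{ large}}\chi_j(v_j)\ge u^2/\delta$. By (\ref{mgf}), (\ref{largej}) and Markov's inequality, the level of the first test and its second kind error at such a $\theta$ are both at most
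$$e^{u^2-u^2/(2\delta)}\le\delta^2(\alpha\wedge\beta).$$

\step{Step 3: the hyperbolic cosine test.}
For $j\in J_0$, maximize
$$h(\sigma_j^qz^q-\mu)-\frac\nu2h^2\big(\cosh(z^2)-1\big)$$
over $h\in[0,1]$ and $z\ge0$. The supremum is positive and at most $D_j$. It is attained at some $(h_j,\zeta_j)$ with $h_j,\zeta_j>0$, because the maximum over $h$ tends to $0$ as $z\to\infty$. The first-order conditions are
\begin{equation}\label{foc}
q\sigma_j^q\zeta_j^{q-2}=\nu h_j\sinh(\zeta_j^2),\qquad\gamma_j:=\sigma_j^q\zeta_j^q-\mu-\nu h_j\big(\cosh(\zeta_j^2)-1\big)\ge0,
\end{equation}
with $\gamma_j=0$ if $h_j<1$. Let $\xi_j=h_j\ell_{\zeta_j}(X_j)$. The maximum then equals $\gamma_j+\frac\nu2\EE_0\xi_j^2$.

The function $v\mapsto v^{-q}\{\mu+\gamma_j+\nu h_j(\cosh(\zeta_jv)-1)\}$ is a positive combination of powers of $v>0$, so it is convex in $\ln v$. By (\ref{foc}), it is stationary at $v=\zeta_j$, where it equals $\sigma_j^q$. Therefore, for all $\theta$,
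\begin{equation}\label{tangent}
|\theta_j|^q\le\mu\un_{\theta_j\neq0}+\gamma_j+\nu\,\EE_\theta\xi_j .
\end{equation}

We have $\zeta_j\le2M$. Indeed, if $h_j=1$, then (\ref{foc}) forces $\zeta_j\le1$ because $\nu$ is large. If $h_j<1$, it gives $\zeta_j^q-M^q\le q\zeta_j^{q-2}$. Consequently $y_j=h_j\zeta_j^2$ satisfies
$$y_j^2\le h_j\zeta_j^2\sinh(\zeta_j^2)\le q(2M)^q/\nu\le1/\omega .$$
Let $\tilde\xi_j=\xi_j\wedge(H^4y_j)$. Then $|\tilde\xi_j|\le H^4y_j\le\omega^{-1/3}$, and $\|\xi_j-\tilde\xi_j\|_2\le y_j/H^2$ by (\ref{L4}). If $|v_j|\le3M$ and $f$ is even, then
$$|\EE_\theta f(X_j)-\EE_0f(X_j)|=\big|\EE_0[f(X_j)\ell_{|v_j|}(X_j)]\big|\le Hv_j^2\|f\|_2 .$$
We apply this to $\xi_j-\tilde\xi_j$, $\tilde\xi_j$ and $\tilde\xi_j^2$, and use $y_jv_j^2\le2\EE_\theta\xi_j$. For $|v_j|\le3M$, we get
\begin{equation}\label{moments}
\EE_\theta\tilde\xi_j-\EE_0\tilde\xi_j\ge(1-\delta)\EE_\theta\xi_j,\qquad|\Var_\theta\tilde\xi_j-\Var_0\tilde\xi_j|\le3H^9y_j^2v_j^2\le\omega^{-1/3}\,\EE_\theta\xi_j .
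\end{equation}

Let $T_0=\sum_{j\in J_0}(\tilde\xi_j-\EE_0\tilde\xi_j)$ and $V^2=\Var_0T_0$. The second test rejects when
$$T_0>(a+\delta u)V+\delta u^2 .$$
By Lemma \ref{quant} and (\ref{hazard}), its level is at most $\bP(a+\delta u)\le(1-\delta^2)\alpha$. Truncation does not increase variances, so (\ref{dual}) gives
\begin{equation}\label{dual2}
k\mu+\sum_{j\in J_0}\gamma_j+\frac\nu2(u^2+V^2)\le(1+3\delta)R .
\end{equation}
In particular $\nu uV\le2R$, $\nu u^2\le4R$ and $uV\le2u^2/\delta$.

\step{Step 4: conclusion.}
We reject when either test rejects. The level is at most $\alpha$. Let $\theta\in\cS_{k,n}$ satisfy $\|\theta\|_q^q\ge(1+C_2\delta)R$. By Step 2, we may assume that the large indices contribute less than $\delta R$ to $\|\theta\|_q^q$. The other indices of $J_1$ satisfy $|\theta_j|^q\le(1+C\delta)\mu\un_{\theta_j\ne0}$.

Let $\theta'$ be the restriction of $\theta$ to the indices of $J_0$ which are not large. By (\ref{tangent}) and (\ref{dual2}),
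$$\nu\sum_{J_0}\EE_{\theta'}\xi_j\ge\|\theta\|_q^q-k\mu-\sum_{J_0}\gamma_j-C\delta R\ge\nu uV+(C_2-C-3)\delta R .$$
For $C_2$ large enough, it follows that $\sum_{J_0}\EE_{\theta'}\xi_j\ge m:=(1+3\delta)uV+3\delta u^2$. We multiply $\theta'$ by a factor in $]0,1]$ so as to have equality.

By (\ref{moments}), $\EE_{\theta'}T_0\ge(1+\delta)uV+2\delta u^2$, and the standard deviation of $T_0$ under $\PP_{\theta'}$ differs from $V$ by at most $(\omega^{-1/3}m)^{1/2}\le\omega^{-1/10}u$. Lemma \ref{quant} with $t=-b$ shows that, with $\PP_{\theta'}$-probability at least $1-\beta$,
$$T_0>(1+\delta)uV-bV+\delta u^2=(a+\delta u)V+\delta u^2 .$$
By monotonicity, the same holds under $\PP_\theta$. \hfill$\square$

\subsection{Proofs of the consequences stated in Section 3}

\subsubsection{Proof of Corollary \ref{order}}
A signal carried by the noisiest coordinate shows that $\rho_q\ge u$.

If $\omega<\omega_0$, append coordinates of variance $1$, one at a time, keeping $k$ fixed. This does not decrease $\rho_q$. By (\ref{PsiW}), each new coordinate increases $r_q^q$ by at most $Cu$. Also, $r_q$ tends to infinity with the number $m$ of new coordinates: on them, take $h_j=1/m$ and $W(z_j)=mu^2$. We stop as soon as $\omega\ge\omega_0$, and Theorem \ref{up} gives $\rho_q^q\le Cu^{q\vee2}$.

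Hence $\rho_q^q\le C(r_q^q+u^{q\vee2})$ for every value of $\omega$. Both assertions now follow from Theorems \ref{low} and \ref{up}. \hfill$\square$

\subsubsection{Proof of Proposition \ref{explicit}}
(i) Let $N(\mu)^2=\sum_j\sigma_j^{2q}G(\mu/\sigma_j^q)$. At a feasible point of (\ref{extremal}), the Cauchy--Schwarz inequality gives $\sum_j h_j(\sigma_j^qz_j^q-\mu)\le uN(\mu)$. So the infimum in (\ref{onedim}) is at least $R$.

Conversely, take $\mu,\nu$ as in (\ref{dual}), and any $z$ with $\sigma_j^qz^q>\mu$. At $h=(\sigma_j^qz^q-\mu)/(\nu W(z))$, the expression defining $D_j$ equals
$$\frac\nu2h^2W(z)=\frac{(\sigma_j^qz^q-\mu)^2}{2\nu W(z)}.$$
Suppose that $h>1$. Since $q\ge2$, we have $z^2\vee z^q\le C\sqrt{W(z)}$, whence $z^2\le hz^2\le C/\nu$. We then replace $(h,z)$ by $(1,z\sqrt h)$. This does not decrease the first term of the expression, and multiplies the second by $1+O(1/\nu)$. It follows that $\sum_jD_j\ge(1-C/\nu)N(\mu)^2/(2\nu)$. Finally,
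$$k\mu+uN(\mu)\le k\mu+\frac{\nu u^2}2+\frac{N(\mu)^2}{2\nu}\le(1+C\delta)R,$$
and Theorems \ref{low} and \ref{up} give (\ref{onedim}).

(ii) Take $z_j=\lambda/\sigma_j$ and $h_j=(u^2/k)e^{-\Psi(z_j)}$. Then $\sum h_j=k$ and $\sum h_j^2e^{\Psi(z_j)}=u^2$. The $h_j$ that exceed $1$ therefore have sum at most $u^2e^{-\lambda^2/2}$. Setting them to $0$ gives $r_q^q\ge k\lambda^q-Cu^2=(1-o(1))k\lambda^q$.

Now fix $t>1$. For $\lambda$ large, (\ref{PsiW}) gives $z^q\le\sqrt{W(z)}\,e^{-\Psi(\lambda/\sigma_j)/2}$ whenever $\sigma_jz\ge t\lambda$. By Cauchy--Schwarz and (\ref{boundary}), $r_q^q\le k(t\lambda)^q+k$. Thus $r_q^q\sim k\lambda^q$ and $\omega\to\infty$, so Theorems \ref{low} and \ref{up} apply. \hfill$\square$

\subsection{Proofs of the minimax rates for very small error probabilities}

Let $j_0$ be an index with $\sigma_{j_0}=1$. Both lower bounds use the following change of measure.

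\begin{lemma}\label{change}
Let $(v,X)$ be a random pair in $\RR^n\times\RR^n$, and $\theta_j=\sigma_jv_j$. Let $f$ be the density of $X$ with respect to $\cN(0,I)$, and $g$ its conditional density given $v$ with respect to $\cN(v,I)$. If
$$\PP\big(\|\theta\|_{2,k}\ge t,\ f(X)\le e^{A'},\ g(X|v)\le e^{B'}\big)>e^{A'}\bP(a')+e^{B'}\bP(b'),$$
then $\rho_2(a',b')\ge t$.
\end{lemma}
Indeed, suppose that $\rho_2(a',b')<t$ and take the test of Lemma \ref{lfp}(i). The part of the event on which it rejects has probability at most $e^{A'}\bP(a')$. The part on which it accepts has probability at most $e^{B'}\bP(b')$.

\subsubsection{Proof of Theorem \ref{ent}}
Write $A=\ln(1/\alpha)$, $B=\ln(1/\beta)$ and $x=A+B\asymp u^2$.

\step{Upper bound.}
Let $t<\rho_2$ and take $\pi,L,l$ from Lemma \ref{lfp}. Then $m:=\EE_0(L\wedge l)\ge l\alpha+\beta$. Reweight the joint law of $(v,X)$ under $\pi$ by the density $(1\wedge l/L)/m$, which is at most $1/\beta$. Under the new law, $X$ has density $(L\wedge l)/m\le1/\alpha$ with respect to $\cN(0,I)$. Hence, using the chain rule for the second inequality,
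$$\KL\big(\mathcal L(X),\cN(0,I)\big)\le A,\qquad\EE\,\KL\big(\mathcal L(X|v),\cN(v,I)\big)\le B .$$
The divergence from a product measure dominates the sum of the divergences of the marginals. By convexity, conditioning $X_j$ on $v_j$ rather than on $v$ can only decrease the $j$th term. So $(v_j,X_j)_j$ is admissible, and its value is $t^2$.

\step{Lower bound.}
Let $\lambda_0=1\vee\Lambda(0,0)$ and $\tau_j=\lambda_0/\sigma_j\ge1$. Then $\sum_j e^{-\tau_j^2/2}\le1$, with equality if $\lambda_0>1$. We first check that
\begin{equation}\label{lam0}
\rho_2/\lambda_0\to\infty\quad\text{as }k\wedge u\to\infty .
\end{equation}
Let $m=k\wedge u\wedge e^{\lambda_0^2/2}$. If $\lambda_0>1$, the point $z_j=\tau_j/2$, $h_j=me^{-\tau_j^2/2}$ is feasible in (\ref{extremal}) and gives $r_2^2\ge m\lambda_0^2/4$. By Corollary \ref{order}(ii), $\rho_2^2/\lambda_0^2\ge c\,(m\vee u^2/\lambda_0^2)$ in all cases. This proves (\ref{lam0}).

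Now let $\delta$ be a small fixed number, and let $k\wedge u$ be large in terms of $\delta$. It suffices to show that any admissible family of value $t^2\ge\rho_2^2$ satisfies $\rho_2\ge(1-C\sqrt\delta)t$. The value is finite, since the entropy constraints make $X_j$ and $X_j-v_j$ square integrable. We take the pairs independent.

\emph{Exceptional events.} Let $U_j=\ln f_j(X_j)$ and $U_j'=\ln g_j(X_j|v_j)$, where $f_j,g_j$ are the densities of Lemma \ref{change} for the $j$th pair. For every function $\varphi\ge0$,
\begin{equation}\label{reverse}
\EE[e^{-U_j}\varphi(X_j)]\le\EE\varphi(\epsilon_1),\qquad\EE[e^{-U_j'}\varphi(X_j-v_j)]\le\EE\varphi(\epsilon_1).
\end{equation}
In particular $\sum_j\EE(U_j+e^{-U_j}-1)\le A$. It follows that
\begin{equation}\label{Umom}
\sum_j\EE(U_j^2\wedge|U_j|)\le3A,\qquad\sum_j\EE(U_j)_-^2\le2A,\qquad\sum_j\EE(U_j-1)_+\le A .
\end{equation}
The same bounds hold for $U_j'$ with $B$ in place of $A$. Let
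$$E_j=\{|U_j|\vee|U_j'|>\delta^3x\}\cup\{\sigma_j^2v_j^2>\delta^3t^2\},$$
so that $\sum_j\PP(E_j)\le4\delta^{-3}$. Let $I=\{j\neq j_0:\PP(E_j)\le\delta\}$. For $j\notin I$, we enlarge $E_j$ to the whole space. Then $\sum_j\PP(E_j)\le N:=5\delta^{-4}$. Put
$$A_1=\sum_j\EE[(U_j)_+\un_{E_j}],\qquad B_1=\sum_j\EE[(U_j')_+\un_{E_j}],\qquad v_*=\sqrt{2A_1}+\sqrt{2B_1}.$$
By (\ref{Umom}), $A_1$ and $B_1$ are at most $x+N\le2x$.

\emph{Replacing them by one coordinate.} Let $Z_j=(|X_j|-\tau_j)_+^2/2$. We have
$$Z_j\un_{E_j}\le(U_j)_+\un_{E_j}+e^{Z_j-U_j}\un_{|X_j|>\tau_j}.$$
By (\ref{reverse}), the last term has mean at most $e^{-\tau_j^2/2}$. So $\sum_j\EE[Z_j\un_{E_j}]\le A_1+1$. The same argument applies to $X_j-v_j$ and $B_1$. Since
$$\sigma_j|v_j|\le2\lambda_0+(|X_j|-\tau_j)_++(|X_j-v_j|-\tau_j)_+,$$
Minkowski's inequality and (\ref{lam0}) give
\begin{equation}\label{big}
\Big(\sum_j\EE[\sigma_j^2v_j^2\un_{E_j}]\Big)^{1/2}\le v_*+2\lambda_0\sqrt N+3\le v_*+\delta t .
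\end{equation}
We now modify the family outside $I$. The pair of index $j_0$ becomes $(v_*,\sqrt{2A_1}+\epsilon_{j_0})$, and the other pairs become $(0,\epsilon_j)$. The new variables $U_{j_0},U_{j_0}'$ have means $A_1,B_1$ and variances $2A_1,2B_1$.

\emph{Concentration.} We condition on $\bigcap_{j\in I}E_j^c$. This event has probability at least $e^{-2N}$, and conditioning on it preserves independence. For the original family, Cauchy--Schwarz and (\ref{Umom}) give $\sum_j\EE[(U_j)_-\un_{E_j}]\le\sqrt{2AN}\le\delta x$. Hence the numbers $c_j=\EE[U_j\un_{E_j^c}]$, $j\in I$, satisfy
$$\sum_I c_j\le A-A_1+\delta x,\qquad\sum_I(c_j)_+\le2x .$$
For the modified family, we thus have the following conditional bounds.
\begin{itemize}
\item $\sum_j U_j$ has mean at most $A+5\delta x$, and likewise $\sum_j U_j'$ has mean at most $B+5\delta x$. By (\ref{Umom}), their variances are at most $C\delta^3x^2$.
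\item $\|\theta\|_2^2$ has mean at least $(1-2\delta)t^2$ by (\ref{big}), and variance at most $2\delta^3t^4$.
\item The number of non-zero coordinates has mean at most $k/(1-\delta)+1$ and variance at most $2k$.
\end{itemize}
By Chebyshev's inequality, the event
$$\Big\{\|\theta\|_{2,k}^2\ge(1-6\delta)t^2,\quad\sum_j U_j\le A+6\delta x,\quad\sum_j U_j'\le B+6\delta x\Big\}$$
has unconditional probability at least $e^{-2N}/2>2e^{-\delta x}$. By (\ref{hazard}), for $d=C\sqrt\delta\,u$ we have $\bP(a+d)\le e^{-A-7\delta x}$ and $\bP(b+d)\le e^{-B-7\delta x}$. Lemma \ref{change} gives $\rho_2(a+d,b+d)^2\ge(1-6\delta)t^2$, and we conclude by Lemma \ref{ampl}. \hfill$\square$

\subsubsection{Proof of Theorem \ref{fixedk}}
In this proof, constants may also depend on $k$. The function $\Lambda$ is non-decreasing in each variable, and $\Lambda(x,y)\ge x+y$. If $\lambda>\Lambda(x,y)$, all the numbers $\lambda/\sigma_j-y$ exceed $x$. Increasing each of them by at least $d$ multiplies the defining sum by at most $e^{-xd-d^2/2}$. Hence
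$$\Lambda(x+d,y+d')\le\Lambda(x,y)+d+d',\qquad d,d'\ge0 .$$
By Minkowski's inequality, $\Gamma$ satisfies the same bound. Write $\Gamma_0=\Gamma(a_+,b_+)\ge u$.

\step{Upper bound.}
Let $a'=a_++D$ and $b'=b_++3\sqrt k$, where $D=C\sqrt{\ln u}$. We reject if there are distinct indices $j_1,\dots,j_k$ and integers $0\le a_i\le a'+1$ and $0\le b_i\le b'$ such that
$$\sum_ia_i^2\ge(a')^2\qquad\text{and}\qquad|X_{j_i}|\ge\Lambda(a_i,b_i)/\sigma_{j_i}-b_i\ \text{ whenever }a_i\ge1 .$$
By the definition of $\Lambda$, independence and a union bound, the level is at most $(Cu)^{2k}e^{-(a')^2/2}$. This is at most $\alpha$ if the constant in $D$ is large enough.

Let $\theta$ be supported in $\{j_1,\dots,j_k\}$, and let $b_i$ be $|\epsilon_{j_i}|$ rounded up to an integer. The norm of $(\epsilon_{j_i})_i$ has median at most $\sqrt{2k}$. By Gaussian isoperimetry, $\sum_i b_i^2\le(b')^2$ with probability at least $1-\beta$. On this event, let $a_i$ be the largest integer in $[1,a'+1]$ such that $\Lambda(a_i,b_i)\le|\theta_{j_i}|$, or $0$ if there is none.

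If $\sum_i a_i^2\ge(a')^2$, the test rejects. Otherwise $|\theta_{j_i}|<\Lambda(a_i+1,b_i)$ for all $i$, and so
$$\|\theta\|_2\le\Gamma(a'+\sqrt k,b')\le\Gamma_0+D+4\sqrt k .$$
Therefore $\rho_2\le\Gamma_0+C\sqrt{\ln u}$.

\step{Lower bound.}
Let $(a_i,b_i)_i$ attain $\Gamma_0$, and set
$$\lambda_i=\Lambda(a_i,b_i),\qquad\tau_{ij}=(\lambda_i/\sigma_j-b_i)_+,\qquad p_i(j)=e^{(a_i^2-\tau_{ij}^2)/2}.$$
Each $p_i$ is a probability on $\{1,\dots,n\}$. Let $I=\{i:\max_jp_i(j)>(10k)^{-2}\}$, $\bar a^2=\sum_Ia_i^2$ and $\bar b^2=\sum_Ib_i^2$. For $i\in I$ we have $\lambda_i\le a_i+b_i+C$, so that $(\sum_I\lambda_i^2)^{1/2}\le\bar a+\bar b+C$.

Assign the indices $j\ne j_0$ independently and uniformly to $k$ groups $G_1,\dots,G_k$. For $i\notin I$, Chebyshev's inequality shows that $p_i(G_i)<1/(2k)$ has probability at most $1/(20k)$. We can thus fix a partition with $p_i(G_i)\ge1/(2k)$ for all $i\notin I$.

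We define $(v,X)$ as follows. Independently for each $i\notin I$, draw $j\in G_i$ with probability $p_i(j)/p_i(G_i)$, and set $(v_j,X_j)=(\lambda_i/\sigma_j,\tau_{ij}+\epsilon_j)$. Set $(v_{j_0},X_{j_0})=(\bar a+\bar b,\bar a+\epsilon_{j_0})$. All other pairs are $(0,\epsilon_j)$. Then $\theta\in\cS_{k,n}$ and $\|\theta\|_2\ge\Gamma_0-C$. For $i\notin I$, the group $G_i$ contributes to $f$ the factor
$$\sum_{j\in G_i}\frac{p_i(j)}{p_i(G_i)}\,e^{\tau_{ij}X_j-\tau_{ij}^2/2}.$$

Consider the event that $\epsilon_j\in[-1,0]$ at $j_0$ and at every drawn index, and that in each such factor the terms not drawn sum to at most $2$. By Markov's inequality and independence, it has probability at least $6^{-k-1}$. On this event the drawn term is at most $2ke^{a_i^2/2}$. Also $0\le v_j-\tau_{ij}\le b_i$ at a drawn index. Hence
$$\ln f\le a_+^2/2+C,\qquad\ln g\le b_+^2/2+Cb_+ .$$
For a large enough constant $d$, Lemma \ref{change} gives $\rho_2(a+d,b+d)\ge\Gamma_0-C$. By Lemma \ref{ampl}, $\rho_2\ge(1-C/u)\Gamma_0$. \hfill$\square$

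\section{Appendix}

\noindent{\bf Proof of Lemma \ref{lfp}.}
The set $\Theta=\{\theta\in\cS_{k,n}:\|\theta\|_q=t\}$ is compact. The randomized level-$\alpha$ tests form a weak-$*$ compact convex subset of $L^\infty(\PP_0)$. The average second kind error is affine and continuous in the test, and also in the prior on $\Theta$. By the minimax theorem there is a saddle point.

The Bayes error is concave in the prior and invariant under sign changes of the coordinates. We may therefore take the least favourable prior $\pi$ invariant, and then
$$L=\int\prod_je^{-v_j^2/2}\cosh(v_jX_j)\,d\pi(\theta).$$
This function is analytic and non-constant, so its level sets are negligible. Thus the Neyman--Pearson test $\un_{L>l}$ is almost surely unique and is the minimax test. Its maximal error on $\Theta$ is $\PP_\pi(L\le l)$.

Since $L$ is non-decreasing in each $|X_j|$, the same error bound holds at every vector that dominates an element of $\Theta$ coordinatewise in absolute value. These are the vectors with $\|\theta\|_{q,k}\ge t$. Both assertions follow. \hfill$\square$

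\step{Proof of Lemma \ref{ampl}.}
Let $\psi(X)$ be a test with errors at most $\alpha$ and $\beta$ on some set of alternatives. Let $t=K_0d/u\le1$, where the constant $K_0\ge1$ is chosen below, and set
$$p(x)=\EE\,\psi\Big(\frac{x+\sqrt t\,\epsilon}{\sqrt{1+t}}\Big),\qquad g=\Phi^{-1}\circ p .$$
By the Neyman--Pearson lemma, $g$ is $t^{-1/2}$-Lipschitz. We use two classical inequalities for the standard Gaussian measure. Nelson's hypercontractive inequality \cite{Nel} gives $\|p\|_{2+t}\le\|\psi\|_2$. The isoperimetric inequality \cite{Bor} shows that $\PP(g\le x)\le\bP(y)$ implies $\PP(g\le x-y'/\sqrt t)\le\bP(y+y')$ for $y'\ge0$.

Suppose that $a\ge b$, and let $\theta$ be one of the alternatives. Under $\PP_{\sqrt{1+t}\,\theta}$, we have $\EE\,\bP(g(X))\le\beta$. By Markov's inequality and (\ref{hazard}), there is a constant $C_0$ such that
$$\PP(g\le-C_0)\le\beta/\Phi(C_0)\le\bP(b-1).$$
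Let $\tau=C_0+2d/\sqrt t$. By isoperimetry, the test $\un_{g>-\tau}$ has second kind error at most $\bP(b+d)$ at $\sqrt{1+t}\,\theta$.

Since $a\ge u/2$, we have $\alpha\le e^{-u^2/8}$. By hypercontractivity, the level of this test is at most
$$\frac{\EE_0\,p^{2+t}}{\bP(\tau)^3}\le\alpha^{1+t/2}e^{C(1+\tau^2)}\le\alpha\,e^{(C'-K_0/16)du},$$
where $C'$ does not depend on $K_0$. For $K_0$ large enough, this is at most $\bP(a+d)$ by (\ref{hazard}).

If $a<b$, we exchange the roles of the two hypotheses. Hypercontractivity is applied to $1-\psi$ around the alternative, isoperimetry is applied under $\PP_0$, and the test is $\un_{g\ge\tau}$. In both cases, $\rho_q(a+d,b+d)\le\sqrt{1+t}\,\rho_q(a,b)$. \hfill$\square$

\step{Proof of Lemma \ref{quant}.}
The second inequality follows from the first, applied to $-S$ and $-t$, after enlarging $C$. We may assume that $V=1$. Feller's version of Cram\'er's theorem \cite{Fel} gives
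$$\Big|\ln\frac{\PP(S>x)}{\bP(x)}\Big|\le C\Delta(1+x)^3\qquad\text{for }x\ge0\text{ and }\Delta(1+x)\le c .$$
We apply it to $S$ and $-S$, and use (\ref{hazard}). For every real $x$ with $\Delta(1+|x|)\le c$, we get $\PP(S>x)=\bP(x')$ with $|x'-x|\le C\Delta(1+x^2)$. This proves the first inequality when $\Delta(1+|t|)\le c'$, for a small constant $c'$.

Otherwise $(1+|t|)V\le C\Delta(1+t^2)$. The result then follows from Bernstein's inequality $\PP(S>V\sqrt{2x}+\Delta x)\le e^{-x}$, applied with $x=-\ln\bP(|t|)\le C(1+t^2)$. \hfill$\square$

\end{document}
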